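\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H^s}\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Ch}{Ch}

\title[Dimension drop and bi-Lipschitz maps]{Removing dimension drop for harmonic measure by bi-Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact $s$-Ahlfors regular planar set with $0<s<1$ is mapped by some bi-Lipschitz homeomorphism of the plane onto a set whose harmonic measure is comparable to $\Hs$. The harmonic measure of the image can even be prescribed exactly. In $\R^n$, $n\ge3$, we obtain the corresponding embedding theorem for all uniformly disconnected regular sets of dimension $s\in(n-2,n-1)$. There the disconnectedness hypothesis cannot be omitted: for each such $s$ we construct an $s$-Ahlfors regular Cantor set all of whose bi-Lipschitz images in $\R^n$ have dimension drop.
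\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K\subset\R^n$, $n\ge2$, be a nonpolar compact set. We write $\omega_K$ for its equilibrium probability measure, which is the normalized harmonic measure of $\R^n\setminus K$ with pole at infinity. If $K$ is totally disconnected, then $\R^n\setminus K$ is a domain with boundary $K$, and $\omega_K$ has the same null sets as harmonic measure with any finite pole. The dimension $\dim_{\mathcal H}\omega_K$ is the smallest Hausdorff dimension of a Borel set of full measure, and one speaks of \emph{dimension drop} when
\[
 \dim_{\mathcal H}\omega_K<\dim_{\mathcal H}\partial K .
\]
Jones and Wolff \cite{JW} showed that $\dim_{\mathcal H}\omega_K\le1$ in the plane, and Bourgain \cite{Bou} showed that $\dim_{\mathcal H}\omega_K\le n-\eps_n$ in $\R^n$, with $\eps_n>0$. Dimension drop is also known for many self-similar Cantor sets; see for instance Carleson \cite{Car} and Batakis \cite{Bat}.

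A measure $\mu$ whose support $E$ is compact and has more than one point is called \emph{$s$-Ahlfors regular} if
\[
 C^{-1}r^s\le\mu(B(x,r))\le Cr^s,\qquad x\in E,\quad 0<r\le\diam E .
\]
In this case $\mu\approx\Hs|_E$, meaning that each measure is at most a constant times the other, and $E$ is also called $s$-Ahlfors regular. Such a set is nonpolar exactly when $s>n-2$. Azzam \cite{Azz} proved dimension drop for uniformly non-flat regular boundaries when $s>s_0$, where $s_0<n-1$ depends on the regularity and non-flatness constants. Quantitative versions are due to Pathak \cite{Pat} and to Cai and Tolsa \cite{CT}. For regular subsets of a line in the plane, Tolsa \cite{Tol} proved dimension drop when $1/2\le s<1$.

In the opposite direction, David, Jeznach and Julia \cite{DJJ} found regular planar Cantor sets of small dimension with $\omega_K\approx\Hs|_K$. They also gave examples in $\R^n$, with $s$ slightly above $n-2$, which are products of a Cantor set and a sphere, and they left open the construction of Cantor examples for $n\ge3$. Recently Cai, Jeznach and Tolsa constructed planar examples for every $0<s<1$ in \cite{CJT}, and examples on a line for every $0<s<1/2$ in \cite{CJTflat}.

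The planar sets of \cite{DJJ,CJT} are bi-Lipschitz copies of one particular kind of space, the symbolic Cantor space with equal contraction ratios. Regular sets of a given dimension fall into many different bi-Lipschitz classes, even when they are self-similar \cite{FM}. Our main result strengthens the theorem of \cite{CJT} by producing an example in every class.

\begin{theorem}\label{thm:plane}
Let $0<s<1$ and let $E\subset\C$ be any compact $s$-Ahlfors regular set. There is a bi-Lipschitz homeomorphism $f:\C\to\C$ such that $K=f(E)$ satisfies
\[
 \omega_K(f(F))=\frac{\Hs(F)}{\Hs(E)},\qquad F\subset E\ \text{Borel}.
\]
In particular $\omega_K\approx\Hs|_K$ and $\dim_{\mathcal H}\omega_K=s$. The bi-Lipschitz constant depends only on $s$ and the regularity constant of $E$.
\end{theorem}

This is a special case of a theorem on prescribing harmonic measure, valid in all dimensions and without Ahlfors regularity. A metric space $(X,d)$ is \emph{uniformly disconnected} if there is $c_0>0$ such that no two distinct points $x,y$ can be joined by a finite chain with all steps at most $c_0d(x,y)$.

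\begin{theorem}\label{thm:general}
Let $n\ge2$ and $n-2<\alpha\le\beta<n-1$. Let $X$ be a uniformly disconnected compact metric space with more than one point, and let $\mu$ be a Borel probability measure with support $X$ such that
\begin{equation}\label{eq:hom}
 C_0^{-1}\Big(\frac rR\Big)^\beta\le\frac{\mu(B(x,r))}{\mu(B(x,R))}\le C_0\Big(\frac rR\Big)^\alpha,
 \qquad x\in X,\quad 0<r\le R\le\diam X.
\end{equation}
Then there is a bi-Lipschitz embedding $f:X\to\R^n$, with constant depending only on $n,\alpha,\beta,c_0,C_0$, such that
\[
 \omega_{f(X)}=f_\#\mu .
\]
If $n=2$ and $X\subset\C$, then uniform disconnectedness follows from \eqref{eq:hom}, and $f$ can be taken to be a bi-Lipschitz homeomorphism of $\C$, with constant depending only on $\alpha,\beta,C_0$.
\end{theorem}

For example, the theorem applies to every strongly separated self-similar measure whose ratios $r_i$ and weights $p_i$ satisfy $r_i^{n-1}<p_i<r_i^{n-2}$.

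One may now expect Theorem~\ref{thm:plane} to hold in $\R^n$ for all regular sets of dimension $s\in(n-2,n-1)$. This is false, even if one asks only for an embedding and only for the absence of dimension drop.

\begin{theorem}\label{thm:counter}
Let $n\ge3$ and $n-2<s<n-1$. There is a totally disconnected compact $s$-Ahlfors regular set $E\subset\R^n$ such that $\dim_{\mathcal H}\omega_{f(E)}<s$ for every bi-Lipschitz embedding $f:E\to\R^n$.
\end{theorem}

Together with Azzam's theorem, these results determine the exact ranges.

\begin{corollary}\label{cor:range}
Let $n\ge2$ and $n-2<s<n$.
\begin{enumerate}
\item[(a)] A uniformly disconnected compact $s$-Ahlfors regular set in $\R^n$ has a bi-Lipschitz image in $\R^n$ without dimension drop if and only if $s<n-1$.
\item[(b)] All compact $s$-Ahlfors regular sets in $\R^n$ have such an image if and only if $n=2$ and $s<1$.
\end{enumerate}
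\end{corollary}

We do not characterize the individual sets, outside the uniformly disconnected class, that have such an image.

\subsection*{Idea of the construction}
As in \cite{DJJ,CJT}, we approximate the measure by point charges and make the limiting potential constant on the limiting set. From \cite{CJT} we also take the idea of placing a large number $N$ of children near a circle around their parent. The Fourier corrections used there rest on the symmetry of equal masses at the roots of unity, which is not available to us.

Instead we sweep each charge onto a level surface of the full discrete potential. This leaves the exterior field unchanged and makes the potential exactly constant on the surface. We then cut the swept measure into pieces of the prescribed masses and replace each piece by a point near its barycenter, a classical discretization in potential theory (see for instance \cite{Tot}). The height of the level surface is a free parameter. One choice makes all the children smaller than their parent by a factor of about $N^{-1/(n-1)}$, and another by a factor of about $N^{-1/(n-2)}$ (superpolynomially small if $n=2$). By \eqref{eq:hom} the corresponding ratios in $X$ lie between these two. Switching between the two heights therefore keeps every cube comparable to its original size.

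For Theorem~\ref{thm:counter} we use the maximal stretching argument of Burago--Kleiner \cite{BK} and McMullen \cite{McM}, combined with Baire category; for genericity results in their setting of Jacobians see \cite{Vie,DKK}. A bi-Lipschitz image of a product $F\times[0,1]$ is almost periodic at some place and scale, and this forces its harmonic measure to be almost periodic there. Hence a generic density on the product is never mapped to harmonic measure. We encode such a density in the geometry of a Cantor set, and obtain dimension drop by the square-root summation of Bourgain \cite{Bou}, whose method was adapted to dimension drop in \cite{Bat,Azz}.

\subsection*{Organization of the paper}
Section~\ref{sec:cubes} introduces the cubes, and Section~\ref{sec:induction} contains the inductive construction. Theorems~\ref{thm:general} and~\ref{thm:plane} are proved in Section~\ref{sec:limit}. Sections~\ref{sec:density} and~\ref{sec:counter} lead to Theorem~\ref{thm:counter} and Corollary~\ref{cor:range}.

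\section{Potentials and cubes}\label{sec:cubes}

Balls are closed. Put $\Phi(r)=\log(1/r)$ if $n=2$ and $\Phi(r)=r^{2-n}/(n-2)$ if $n\ge3$, and let
\[
 U^\nu(x)=\int\Phi(|x-y|)\,d\nu(y).
\]
Thus $\Phi'(r)=-r^{1-n}$, $-\Delta U^\nu=|\mathbb S^{n-1}|\,\nu$, and
\begin{equation}\label{eq:scaling}
 \Phi(tr)-\Phi(r)=r^{2-n}\bigl(\Phi(t)-\Phi(1)\bigr).
\end{equation}
We use the following classical facts \cite{Lan}. A probability measure on $K$ whose potential is a finite constant on $K$ equals $\omega_K$. Conversely, by Frostman's theorem there is a constant $V_K$ such that $U^{\omega_K}\le V_K$ everywhere, with equality on $K$ outside a polar set. Finally, a compactly supported measure with $\nu(B(x,r))\le Cr^\alpha$ for all balls, where $\alpha>n-2$, has a continuous potential and gives no mass to polar sets.

Until the end of Section~\ref{sec:limit}, $X$ and $\mu$ are as in Theorem~\ref{thm:general}. The constants $c,C$, and those implicit in $\approx$ and $O(\cdot)$, depend only on $n,\alpha,\beta,c_0,C_0$. Any dependence on the large parameter $N$ below will be indicated.

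\begin{lemma}\label{lem:tree}
There are finite partitions $\mathcal P_0=\{X\},\mathcal P_1,\dots$ of $X$, each refining the preceding one, and numbers $\ell(P)>0$ such that $\ell(X)\approx\diam X$ and
\begin{equation}\label{eq:tree}
 \diam P\le\ell(P),\qquad \dist(P,X\setminus P)\ge c\,\ell(P).
\end{equation}
Moreover $c\,\ell(P)\le\ell(P')\le(1-c)\ell(P)$ if $P\in\mathcal P_j$, $P'\in\mathcal P_{j+1}$ and $P'\subset P$. (Members of different partitions are regarded as distinct.)

If $n=2$ and $X\subset\C$, this holds without assuming uniform disconnectedness. In that case we can also arrange that $P=X\cap R_P$, where the $R_P$ are nested closed axis-parallel rectangles, with disjoint interiors in each generation, such that
\begin{equation}\label{eq:margin}
 \ell(P)=\diam R_P,\qquad \dist(X,\partial R_P)\ge\lambda\,\ell(P)
\end{equation}
for some $\lambda=\lambda(\beta,C_0)>0$.
\end{lemma}

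\begin{proof}
In the general case, for $j\ge1$ let $\mathcal P_j$ consist of the classes of points that can be joined by chains with steps at most $c_02^{-j}\diam X$. For $P\in\mathcal P_j$, $j\ge0$, put $\ell(P)=2^{-j}\diam X$.

In the planar case call an axis-parallel rectangle $R$ good if it meets $X$, the ratio of its sides is at most $3$, and $\dist(X,\partial R)\ge\lambda\diam R$. For $\lambda\le1/6$, a square of side $4\diam X$ centered on $X$ is good. Let $R$ be good. By \eqref{eq:hom}, $X\cap R$ is covered by $C\lambda^{-\beta}$ discs of radius $\lambda\diam R$. The doubled discs project onto a longest side of $R$ in a set of length at most $C\lambda^{1-\beta}\diam R$. Since $\beta<1$, for small $\lambda$ this set misses a point of the middle third of that side. Cut $R$ perpendicularly at this point. Each of the two pieces is good if it meets $X$, and its diameter is between $1/3$ and $\sqrt{13/18}$ times that of $R$. We discard the pieces that miss $X$ and iterate.
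\end{proof}

Such partitions imply uniform disconnectedness. Indeed, if $P$ is the last set containing both $x$ and $y$, then the next set containing $x$ is at distance at least $c^2d(x,y)$ from its complement. We rescale so that $\ell(X)=1$, and regroup the sets according to their mass.

\begin{lemma}\label{lem:cubes}
For $N$ large and $k\ge0$, let $\D_k$ consist of the first sets $Q$, along each branch of the above tree, with $m_Q:=\mu(Q)\le N^{-k}$. These are nested finite partitions of $X$, with $\D_0=\{X\}$. For $Q\in\D_k$ let $\Ch(Q)$ be the set of its children in $\D_{k+1}$. Then
\begin{gather}
 m_Q\approx N^{-k},\qquad m_Q\le C\ell(Q)^\alpha,\qquad \#\Ch(Q)\le CN,\label{eq:mass}\\
 cN^{-1/\alpha}\le\frac{\ell(Q')}{\ell(Q)}\le CN^{-1/\beta},\qquad Q'\in\Ch(Q).\label{eq:ratio}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:tree} and \eqref{eq:hom}, $\mu(P)\approx\mu(B(x,\ell(P)))$ for $x\in P$. Hence $\mu(P)\le C\ell(P)^\alpha$, and consecutive sets on a branch have comparable masses. This gives \eqref{eq:mass}. If $t=\ell(Q')/\ell(Q)$, then \eqref{eq:hom} yields $ct^\beta\le N^{-1}\le Ct^\alpha$, which is \eqref{eq:ratio}.
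\end{proof}

We call the members of $\D_k$ cubes. We shall also need to cut a surface measure into small pieces of prescribed masses.

\begin{lemma}\label{lem:cut}
Let $\Sigma\subset\R^n$ be a $2$-bi-Lipschitz image of $\mathbb S^{n-1}$ and let $\sigma\approx\mathcal H^{n-1}|_\Sigma$ be a probability measure. Given finitely many $p_i>0$ with sum $1$, we can write $\sigma=\sum_i\xi_i$, where $\xi_i$ is a positive measure of mass $p_i$ and $\diam\supp\xi_i\le Cp_i^{1/(n-1)}$.
\end{lemma}

\begin{proof}
The Peano curve $[0,1]\to[0,1]^{n-1}$ is H\"older with exponent $1/(n-1)$, preserves Lebesgue measure, and ends at a vertex \cite{Mil}; for $n=2$ take the identity. Transfer it to a closed hemisphere by a bi-Lipschitz homeomorphism, and continue it by its mirror image traversed backwards. We obtain a $1/(n-1)$-H\"older curve $\gamma:[0,2]\to\Sigma$ with $\gamma_\#dt\approx\sigma$. Thus $\sigma=\gamma_\#(\psi\,dt)$ with $\psi\approx1$. Divide $[0,2]$ into intervals $I_i$ with $\int_{I_i}\psi=p_i$, and take $\xi_i=\gamma_\#(\mathbf 1_{I_i}\psi\,dt)$.
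\end{proof}

\section{The inductive construction}\label{sec:induction}

\subsection{Admissible configurations}
Given distinct points $x_Q\in\R^n$, $Q\in\D_k$, define
\[
 G_k(x)=\Phi(1)-\sum_{P\in\D_k}m_P\Phi(|x-x_P|),\qquad
 H_Q(x)=\Phi(1)-\sum_{P\in\D_k\setminus\{Q\}}m_P\Phi(|x-x_P|).
\]
We say that these points, together with radii $\rho_Q>0$, form an \emph{admissible configuration} if for every $Q\in\D_k$
\begin{gather}
 H_Q(x_Q)=m_Q\Phi(\rho_Q),\label{eq:A1}\\
 \sum_{P\in\D_k\setminus\{Q\}}\Big(\frac{\rho_P+\rho_Q}{|x_P-x_Q|}\Big)^{n-1}\le\eps_0.\label{eq:A2}
\end{gather}
Here $\eps_0\le10^{1-n}$ is a small constant, fixed in Lemma~\ref{lem:sweep} independently of $N$. The two conditions ensure that near $x_Q$ the zero set of $G_k$ is almost a sphere of radius $\rho_Q$. By \eqref{eq:A2},
\begin{equation}\label{eq:sep}
 |x_P-x_Q|\ge10(\rho_P+\rho_Q),\qquad P\ne Q.
\end{equation}
For $k=0$ the choice $x_X=0$, $\rho_X=1$ is admissible.

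Set
\[
 h=N^{-1/(n-1)},\qquad \Lambda=\log N,\qquad T_1=\Phi(e^{-\sqrt\Lambda}),\qquad T_2=\frac1{h\Lambda}.
\]
As $N\to\infty$ we have $\Phi(1/\Lambda)\to\infty$, $\Phi(1/\Lambda)=o(T_1)$ and $T_1=o(T_2)$.

Fix an admissible configuration of generation $k$ and, for now, an arbitrary choice of $T_Q\in\{T_1,T_2\}$ for each $Q\in\D_k$. Put
\[
 h_Q=h\rho_Q,\qquad u_Q=N^{-k-1}h_Q^{2-n}=hN^{-k}\rho_Q^{2-n}.
\]
The children of $Q$ will be spaced about $h_Q$ apart, near the surface $\{G_k=T_Qu_Q\}$.

\subsection{Sweeping onto level surfaces}

\begin{lemma}\label{lem:sweep}
Let $\eps_0$ be small enough and then $N$ large enough. For each $Q\in\D_k$, the set
\[
 \Sigma_Q=\{x\in B(x_Q,3\rho_Q):G_k(x)=T_Qu_Q\}
\]
lies in $B(x_Q,\frac32\rho_Q)$, and $(\Sigma_Q-x_Q)/\rho_Q$ is a $2$-bi-Lipschitz image of $\mathbb S^{n-1}$. There are measures
\[
 \sigma_Q\approx N^{-k}\rho_Q^{1-n}\,\mathcal H^{n-1}|_{\Sigma_Q}
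\]
of mass $m_Q$ such that $\widetilde G=\Phi(1)-\sum_{P\in\D_k}U^{\sigma_P}$ satisfies
\begin{equation}\label{eq:swept}
 |\widetilde G(x)-T_Qu_Q|\le Cu_Q\,\frac{\dist(x,\Sigma_Q)}{h_Q},\qquad x\in B(x_Q,3\rho_Q).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:A1} and \eqref{eq:scaling},
\begin{equation}\label{eq:local}
 g(z):=m_Q^{-1}\rho_Q^{n-2}G_k(x_Q+\rho_Qz)=\Phi(1)-\Phi(|z|)+e(z),
\end{equation}
where $e(z)=m_Q^{-1}\rho_Q^{n-2}\bigl(H_Q(x_Q+\rho_Qz)-H_Q(x_Q)\bigr)$. All masses in $\D_k$ are comparable, so \eqref{eq:A2} and \eqref{eq:sep} give $|e|+|\nabla e|\le C\eps_0$ on $B(0,3)$. For small $\eps_0$, the function $g$ is therefore strictly increasing along rays in $B(0,3)$, and $|\nabla g|\approx1$ for $1/2\le|z|\le3$. The level $T_Qu_Q$ of $G_k$ corresponds to a level of $g$ between $0$ and $ChT_2=C/\Lambda\le\eps_0$. By the implicit function theorem, this level set of $g$ is a smooth radial graph $\{r(\theta)\theta:\theta\in\mathbb S^{n-1}\}$ with $|r-1|+|\nabla r|\le C\eps_0$. This proves the geometric assertions.

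Define $\sigma_Q=|\mathbb S^{n-1}|^{-1}|\nabla G_k|\,\mathcal H^{n-1}|_{\Sigma_Q}$. It has the stated density, and its mass is $m_Q$ by the divergence theorem. Let $G^*$ equal $T_Qu_Q$ inside $\Sigma_Q$, for each $Q$, and equal $G_k$ elsewhere. This function is continuous and piecewise harmonic, and its normal derivative jumps by $|\nabla G_k|$ across $\Sigma_Q$. Hence $\Delta G^*=|\mathbb S^{n-1}|\sum_P\sigma_P=\Delta\widetilde G$. The difference $G^*-\widetilde G$ is harmonic in $\R^n$, and it tends to zero at infinity because the total masses agree. Thus $\widetilde G=G^*$. On $B(x_Q,3\rho_Q)$ this function is Lipschitz with constant $CN^{-k}\rho_Q^{1-n}=Cu_Q/h_Q$, and \eqref{eq:swept} follows.
\end{proof}

\subsection{Placing the children}
By Lemma~\ref{lem:cut}, after rescaling,
\[
 \sigma_Q=\sum_{Q'\in\Ch(Q)}\xi_{Q'},\qquad \xi_{Q'}(\R^n)=m_{Q'},\qquad \diam\supp\xi_{Q'}\le Ch_Q.
\]
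Let $b_{Q'}$ be the barycenter of $\xi_{Q'}$. For all $y\in\R^n$ and $r>0$,
\begin{equation}\label{eq:growth}
 \sigma_Q(B(y,r))\le CN^{-k-1}(r/h_Q)^{n-1}.
\end{equation}
Since $m_{Q'}\approx N^{-k-1}$, it follows that
\begin{equation}\label{eq:count}
 \#\{Q'\in\Ch(Q):b_{Q'}\in B(y,r)\}\le C(r/h_Q)^{n-1},\qquad r\ge h_Q.
\end{equation}
We choose the points $x_{Q'}$, $Q'\in\Ch(Q)$, one at a time so that
\begin{equation}\label{eq:children}
 |x_{Q'}-b_{Q'}|\le h_Q/\Lambda,\qquad |x_{Q'}-x_{Q''}|\ge c\,h_Q/\Lambda\quad(Q'\ne Q'').
\end{equation}
This is possible because, by \eqref{eq:count}, at most $C$ of the earlier points lie in $B(b_{Q'},2h_Q/\Lambda)$, and for small $c$ the balls of radius $ch_Q/\Lambda$ around them cannot cover $B(b_{Q'},h_Q/\Lambda)$. The bound \eqref{eq:count} also holds for the points $x_{Q'}$, and $\supp\xi_{Q'}\subset B(x_{Q'},C_1h_Q)$ for a constant $C_1\ge1$. For large $N$ these balls lie in $B(x_Q,\frac74\rho_Q)$.

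The new points determine the functions $H_{Q'}$, $Q'\in\D_{k+1}$.

\begin{lemma}\label{lem:discrete}
For $Q\in\D_k$ and $Q'\in\Ch(Q)$,
\[
 H_{Q'}(x_{Q'})=m_{Q'}\Phi(h_Q)+u_Q\bigl(T_Q+O(\Phi(1/\Lambda))\bigr).
\]
\end{lemma}

\begin{proof}
Write $x=x_{Q'}$ and $e_{P'}=U^{\xi_{P'}}(x)-m_{P'}\Phi(|x-x_{P'}|)$ for $P'\ne Q'$. Then
\[
 H_{Q'}(x)=\widetilde G(x)+U^{\xi_{Q'}}(x)+\sum_{P'\in\D_{k+1}\setminus\{Q'\}}e_{P'} ,
\]
and $\widetilde G(x)=T_Qu_Q+O(u_Q)$ by \eqref{eq:swept}.

\smallskip\noindent\emph{Step 1: the nearby pieces.}
At most $C$ children $P'$ of $Q$ satisfy $|x-x_{P'}|\le2C_1h_Q$. For each of them, including $Q'$, we use \eqref{eq:scaling} and \eqref{eq:growth} on dyadic annuli to get
\[
 |U^{\xi_{P'}}(x)-m_{P'}\Phi(h_Q)|
 \le h_Q^{2-n}\int_{B(x,3C_1h_Q)}\Big|\Phi\Big(\frac{|x-y|}{h_Q}\Big)-\Phi(1)\Big|\,d\sigma_Q(y)\le Cu_Q.
\]
In particular $U^{\xi_{Q'}}(x)=m_{Q'}\Phi(h_Q)+O(u_Q)$. If $P'\ne Q'$, then \eqref{eq:children} gives
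\[
 m_{P'}|\Phi(|x-x_{P'}|)-\Phi(h_Q)|\le Cu_Q\Phi(1/\Lambda),
\]
so that $|e_{P'}|\le Cu_Q\Phi(1/\Lambda)$.

\smallskip\noindent\emph{Step 2: the other siblings.}
For the remaining $P'\in\Ch(Q)$, expand $y\mapsto\Phi(|x-y|)$ to first order at $x_{P'}$. Since $\int(y-x_{P'})\,d\xi_{P'}=m_{P'}(b_{P'}-x_{P'})$, we obtain
\[
 |e_{P'}|\le CN^{-k-1}\Big(\frac{h_Q/\Lambda}{|x-x_{P'}|^{n-1}}+\frac{h_Q^2}{|x-x_{P'}|^n}\Big).
\]
At most $C2^{j(n-1)}$ siblings have $2^jh_Q\le|x-x_{P'}|<2^{j+1}h_Q$, and only $0\le j\le C\Lambda$ can occur. Their total contribution is thus at most
\[
 Cu_Q\sum_{0\le j\le C\Lambda}(\Lambda^{-1}+2^{-j})\le Cu_Q .
\]

\smallskip\noindent\emph{Step 3: the other families.}
If $P\in\D_k\setminus\{Q\}$, the discretization moves the mass of $\sigma_P$ by at most $C_1h\rho_P$ within $B(x_P,2\rho_P)$. By the mean value theorem, \eqref{eq:sep} and \eqref{eq:A2},
\[
 \sum_{P\ne Q}\sum_{P'\in\Ch(P)}|e_{P'}|
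 \le C\sum_{P\ne Q}\frac{N^{-k}h\rho_P}{|x_P-x_Q|^{n-1}}
 =Cu_Q\sum_{P\ne Q}\frac{\rho_P\rho_Q^{n-2}}{|x_P-x_Q|^{n-1}}\le Cu_Q.\qedhere
\]
\end{proof}

\subsection{Closing the induction}

\begin{proposition}\label{prop:step}
If $N$ is large enough, independently of $k$, there are radii $\rho_{Q'}$ which make the configuration of generation $k+1$ admissible. For $Q'\in\Ch(Q)$ we have $c_N\rho_Q\le\rho_{Q'}\le\rho_Q$,
\begin{equation}\label{eq:nested}
 B(x_{Q'},5\rho_{Q'})\subset B(x_Q,2\rho_Q),
\end{equation}
and
\begin{equation}\label{eq:switch}
 \frac{\rho_{Q'}}{\rho_Q}\ge\frac{\ell(Q')}{\ell(Q)}\quad\text{if }T_Q=T_1,\qquad
 \frac{\rho_{Q'}}{\rho_Q}\le\frac{\ell(Q')}{\ell(Q)}\quad\text{if }T_Q=T_2.
\end{equation}
\end{proposition}

\begin{proof}
Since $\Phi(1/\Lambda)=o(T_Q)$, Lemma~\ref{lem:discrete} shows that there is a unique $\rho_{Q'}\in(0,h_Q)$ satisfying \eqref{eq:A1}. By \eqref{eq:scaling} and \eqref{eq:mass},
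\[
 \Phi(\rho_{Q'}/h_Q)=\Phi(1)+\frac{N^{-k-1}}{m_{Q'}}\bigl(T_Q+O(\Phi(1/\Lambda))\bigr)\approx T_Q .
\]
If $T_Q=T_1$, this gives $\log(h_Q/\rho_{Q'})\approx\sqrt\Lambda$, and so
\[
 \rho_{Q'}/\rho_Q\ge N^{-1/(n-1)}e^{-C\sqrt{\log N}}.
\]
If $T_Q=T_2$, it gives
\[
 \rho_{Q'}/\rho_Q\approx h(h\Lambda)^{1/(n-2)}=(\Lambda/N)^{1/(n-2)}\quad(n\ge3),\qquad
 \log(h_Q/\rho_{Q'})\approx N/\Lambda\quad(n=2).
\]
Comparing with \eqref{eq:ratio} and using $\beta<n-1$ and $\alpha>n-2$, we obtain \eqref{eq:switch} for large $N$. In all cases
\[
 c_N\rho_Q\le\rho_{Q'}\le\Lambda^{-2}h_Q,
\]
which also gives \eqref{eq:nested}.

It remains to check \eqref{eq:A2} for $Q'$. By \eqref{eq:children} and \eqref{eq:count}, the siblings contribute at most $C\Lambda^{-2(n-1)}(\Lambda^{n-1}+\Lambda)\le C/\Lambda$. The other families contribute at most
\[
 CN(\Lambda^{-2}h)^{n-1}\sum_{P\ne Q}\Big(\frac{\rho_P+\rho_Q}{|x_P-x_Q|}\Big)^{n-1}\le C/\Lambda .
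\]
The sum is less than $\eps_0$ for large $N$.
\end{proof}

We now fix $N$ and iterate the proposition with the rule
\[
 T_Q=T_1\quad\text{if }\rho_Q\le\ell(Q),\qquad T_Q=T_2\quad\text{if }\rho_Q>\ell(Q).
\]
The quantity $\log(\rho_Q/\ell(Q))$ vanishes for $Q=X$. From a cube to a child it changes by at most a constant $B_N$. By \eqref{eq:switch}, it does not decrease when it is nonpositive and does not increase when it is positive. By induction,
\begin{equation}\label{eq:comparable}
 e^{-B_N}\ell(Q)\le\rho_Q\le e^{B_N}\ell(Q)\qquad\text{for every cube }Q.
\end{equation}

\section{The limiting map and its extension to the plane}\label{sec:limit}

Constants may now depend on $N$, which was fixed in terms of $n,\alpha,\beta,c_0,C_0$.

\subsection{The equilibrium measure}
For $x\in X$ let $f(x)$ be the limit of $x_Q$ along the cubes containing $x$. By \eqref{eq:nested} and \eqref{eq:comparable} the limit exists and $f(Q)\subset B(x_Q,2\rho_Q)$.

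\begin{lemma}\label{lem:limit}
The map $f$ is bi-Lipschitz and $\omega_{f(X)}=f_\#\mu$.
\end{lemma}

\begin{proof}
Let $x,y$ lie in different children of $Q$. Then $d(x,y)\approx\ell(Q)$ by \eqref{eq:tree} and \eqref{eq:ratio}, while $|f(x)-f(y)|\approx\rho_Q$ by \eqref{eq:sep} and Proposition~\ref{prop:step}. Thus $f$ is bi-Lipschitz by \eqref{eq:comparable}.

By \eqref{eq:hom}, $\nu=f_\#\mu$ satisfies $\nu(B(x,r))\le Cr^\alpha$, so $G=\Phi(1)-U^\nu$ is continuous. Fix $x\in X$, let $Q\in\D_k$ contain $x$, and choose $y_k$ with $|y_k-x_Q|=3\rho_Q$. By \eqref{eq:local}, $|G_k(y_k)|\le Cm_Q\rho_Q^{2-n}$. By the mean value theorem and \eqref{eq:A2},
\[
 |G(y_k)-G_k(y_k)|\le Cm_Q\rho_Q^{2-n}+C\sum_{P\in\D_k\setminus\{Q\}}\frac{m_P\rho_P}{|x_P-x_Q|^{n-1}}\le Cm_Q\rho_Q^{2-n}.
\]
Now $m_Q\rho_Q^{2-n}\le C\ell(Q)^{\alpha+2-n}\to0$ and $y_k\to f(x)$ as $k\to\infty$. Hence $G(f(x))=0$. So $U^\nu$ is constant on $f(X)$, and $\nu$ is the equilibrium measure.
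\end{proof}

\subsection{The planar extension}
Extension theorems for uniformly disconnected sets have been studied by MacManus \cite{Mac} and Vellis \cite{Vel}. In our situation there is a short direct argument. Rectangles are closed, nondegenerate and axis-parallel. The \emph{standard map} between two rectangles is the affine bijection whose linear part is diagonal with positive entries.

\begin{lemma}\label{lem:rect}
Let $(R_i)_{i\le M}$ and $(R_i^*)_{i\le M}$ be two families of rectangles in $[0,1]^2$. Suppose that in each family the side lengths, the mutual distances and the distances to the boundary of the square are at least $a>0$. Then there is a $C(M,a)$-bi-Lipschitz homeomorphism of $\C$ which is the identity outside $(0,1)^2$ and restricts to the standard map $R_i\to R_i^*$ for each $i$.
\end{lemma}

\begin{proof}
The ordered $M$-tuples of disjoint rectangles in $(0,1)^2$ form an open set $\mathcal C\subset\R^{4M}$. It is connected, since we may shrink the rectangles and then move them one at a time. Given a tuple in $\mathcal C$, take smooth cutoffs $\chi_i$ with disjoint supports in $(0,1)^2$, with $\chi_i=1$ on the $i$-th rectangle. If $\psi_i$ are the standard maps onto the rectangles of a sufficiently close tuple, then $z\mapsto z+\sum_i\chi_i(z)(\psi_i(z)-z)$ is a $2$-bi-Lipschitz homeomorphism of the required kind. By connectedness, any two tuples are related by a finite composition of such maps and their inverses. By a finite covering, the number of factors is bounded on compact subsets of $\mathcal C$. The hypotheses describe such a subset.
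\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In view of Lemma~\ref{lem:limit}, only the planar extension remains. We carry out the construction with the rectangles of Lemma~\ref{lem:tree}, taking $N$ so large that $\ell(Q')\le\ell(Q)/2$ for $Q'\in\Ch(Q)$. Let $A_Q$ be the axis-parallel bounding box of $Q$, enlarged by $\lambda\ell(Q)/4$ on every side. Let $A_Q^*$ be the square with center $x_Q$ and side $6\rho_Q$, and let $\psi_Q:A_Q\to A_Q^*$ be the standard map. All sides of $A_Q$ and $A_Q^*$ are comparable to $\ell(Q)$.

The rectangles $A_{Q'}$, $Q'\in\Ch(Q)$, lie in $A_Q$ at distance at least $\lambda\ell(Q)/8$ from its boundary. By \eqref{eq:margin} their mutual distances are at least $c\,\ell(Q)$. The squares $A_{Q'}^*\subset A_Q^*$ satisfy similar bounds by \eqref{eq:nested} and \eqref{eq:sep}. After normalizing $A_Q$ and $A_Q^*$ by standard maps, Lemma~\ref{lem:rect} gives $C$-bi-Lipschitz homeomorphisms $F_Q:A_Q\to A_Q^*$ which agree with $\psi_Q$ on $\partial A_Q$ and with $\psi_{Q'}$ on each $A_{Q'}$.

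Let $f_0$ be the affine extension of $\psi_X$. Define $f_{k+1}=F_Q$ on $A_Q$ for $Q\in\D_k$, and $f_{k+1}=f_k$ elsewhere. Inductively, $f_k$ is a bi-Lipschitz homeomorphism of $\C$ which equals $\psi_Q$ on $A_Q$ for $Q\in\D_k$. At almost every point its derivative is that of $f_0$ or of a single $F_Q$. Hence the $f_k$ are uniformly bi-Lipschitz. They converge uniformly, because $\max_{Q\in\D_k}\diam A_Q^*$ decays geometrically. The limit is a bi-Lipschitz homeomorphism of $\C$ which maps each $Q$ into $A_Q^*$, and therefore extends $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Apply Theorem~\ref{thm:general} with $n=2$, $\alpha=\beta=s$ and $\mu=\Hs|_E/\Hs(E)$. Since $f$ is bi-Lipschitz, $f_\#\mu\approx\Hs|_K$.
\end{proof}

\section{An obstruction on product sets}\label{sec:density}

For the rest of the paper $n\ge3$, $n-2<s<n-1$, and $\delta=s-n+2\in(0,1)$, except in the proof of Corollary~\ref{cor:range}.

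Suppose that $\nu(B(x,r))\le Mr^s$ for all $x\in\R^n$ and $r>0$. Summing over dyadic annuli gives, for $r>0$ and $R\ge2|x-x'|$,
\begin{equation}\label{eq:tails}
\begin{gathered}
 \int_{B(x,r)}\Phi(|x-z|)\,d\nu(z)\le CMr^\delta,\\
 \int_{|z-x|>R}\bigl|\Phi(|x-z|)-\Phi(|x'-z|)\bigr|\,d\nu(z)\le CM|x-x'|R^{\delta-1}.
\end{gathered}
\end{equation}
Hence, even when $\nu$ has unbounded support,
\[
 V^\nu(x)=\int\bigl(\Phi(|x-z|)-\Phi(|z|)\bigr)\,d\nu(z)
\]
is well defined, $|V^\nu(x)-V^\nu(x')|\le CM|x-x'|^\delta$, and $-\Delta V^\nu=|\mathbb S^{n-1}|\nu$. If $\nu_j\to\nu$ weakly (against compactly supported continuous functions) with a fixed $M$, then truncating the kernel and using \eqref{eq:tails} shows that $V^{\nu_j}\to V^\nu$ locally uniformly. If the supports are uniformly bounded, then also $U^{\nu_j}\to U^\nu$ locally uniformly.

Let $\eta$ be an $s$-Ahlfors regular measure with support $S$. We say that $f:S\to\R^n$ \emph{$L$-balances} $\eta$ if $f$ is $L$-bi-Lipschitz and the restriction of $U^{f_\#\eta}$ to $f(S)$ is $L$-Lipschitz. We allow a Lipschitz potential, rather than only a constant one, because an exterior field will be present in Section~\ref{sec:counter}.

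Since $s>1$, we can fix an $(s-1)$-Ahlfors regular self-similar Cantor set $F\subset\R^{n-1}$. Put
\[
 S=F\times[0,1],\qquad \eta_0=\mathcal H^{s-1}|_F\times dt|_{[0,1]},\qquad
 \mathcal W=\{w\in L^1(\eta_0):1\le w\le2\}.
\]
Each $w\eta_0$, $w\in\mathcal W$, is $s$-Ahlfors regular, and $\mathcal W$ is complete in the $L^1$ metric.

\begin{proposition}\label{prop:bad}
There is $w\in\mathcal W$ such that no map $L$-balances $w\eta_0$, for any $L$.
\end{proposition}

The proof uses the oscillating densities
\[
 w_r(y,t)=\tfrac32+\tfrac12\sin(\pi t/r).
\]

\subsection{Periodic geometry forces a periodic measure}

\begin{lemma}\label{lem:periodic}
For every $L\ge1$ there is $\eps\in(0,1)$ with the following property. Let $w\in\mathcal W$ and suppose that $f$ $L$-balances $w\eta_0$. Let $v\in\R^n$, $p=(y_0,t_0)\in S$ and $r>0$, with $[t_0-2r/\eps,t_0+2r/\eps]\subset[0,1]$. Then the following two estimates cannot both hold:
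\begin{gather}
 |f(z+re_n)-f(z)-rv|\le\eps r\qquad\text{for all }z\in S\cap B(p,r/\eps),\label{eq:per}\\
 \int_{B(p,r/\eps)}|w-w_r|\,d\eta_0\le\eps r^s.\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that both hold for $\eps=1/j$, $j\ge2$, with data $w^j,f_j,v_j,p_j,r_j$. Note that $r_j\to0$ and $|v_j|\le L+1$.

\smallskip\noindent\emph{Step 1: blow-up.}
Let $S_j$ and $\eta_j$ be the images of $S$ and $r_j^{-s}\eta_0$ under $z\mapsto(z-p_j)/r_j$. Define $g_j(z)=(f_j(p_j+r_jz)-f_j(p_j))/r_j$ on $S_j$, and extend it to an $L$-Lipschitz map of $\R^n$ by Kirszbraun's theorem. Along a subsequence, $v_j\to v$, $g_j\to g$ locally uniformly, $\eta_j\to\eta_\infty$ weakly, and $w_{r_j}(p_j+r_j\,\cdot)$ converges uniformly to
\[
 w_*(y,t)=\tfrac32+\tfrac12\sin(\pi t+\theta)
\]
for some $\theta$. The measure $\eta_\infty$ is invariant under all translations in the direction $e_n$, and $\eta_\infty(B(0,R))\ge cR^s$ for all $R>0$. Each point of $S_\infty=\supp\eta_\infty$ is a limit of points of $S_j$. Hence $g$ is $L$-bi-Lipschitz on $S_\infty$, and \eqref{eq:per} gives
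\begin{equation}\label{eq:equivariant}
 g(z+e_n)=g(z)+v,\qquad z\in S_\infty .
\end{equation}

By \eqref{eq:osc}, and since $|g_j(z)|\ge|z|/L$ on $S_j$, the measures $\nu_j=(g_j)_\#\bigl(w^j(p_j+r_j\,\cdot)\,\eta_j\bigr)$ converge weakly to $\nu=g_\#(w_*\eta_\infty)$. They satisfy a uniform upper growth bound of order $s$. By scaling, $V^{\nu_j}$ is $Lr_j^{1-\delta}$-Lipschitz on $g_j(S_j)$, and it vanishes at $0\in g_j(S_j)$. Since $\delta<1$, we conclude that $V^\nu=0$ on the closed set $Z=g(S_\infty)=\supp\nu$.

\smallskip\noindent\emph{Step 2: a Liouville argument.}
By \eqref{eq:equivariant}, $Z+v=Z$. Thus $u(x)=V^\nu(x+v)-V^\nu(x)$ is continuous, harmonic off $Z$, and zero on $Z$. It is bounded by the H\"older estimate; let $m=\sup|u|$. For $R>0$ let $\nu_R=\nu|_{B(0,R)}$. Then $U^{\nu_R}\le C_2R^\delta$ everywhere and $U^{\nu_R}\ge c_2R^\delta$ on $B(0,R)$, with constants independent of $R$. The continuous function
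\[
 m-|u|-m\,\frac{U^{\nu_R}}{C_2R^\delta}
\]
is superharmonic off $Z$, nonnegative on $Z$, and has nonnegative lower limit at infinity. By the minimum principle it is nonnegative, so $|u|\le(1-c_2/C_2)m$ on $B(0,R)$. Letting $R\to\infty$ gives $m=0$.

Therefore $\nu$ is invariant under translation by $v$. By \eqref{eq:equivariant} and the injectivity of $g$ on $S_\infty$, the measure $w_*\eta_\infty$ is invariant under translation by $e_n$. This means that $\sin(\pi t+\theta)=0$ for $\eta_\infty$-almost every $(y,t)$, which is impossible for a nonzero measure invariant under all vertical translations.
\end{proof}

\subsection{Segments of almost maximal stretch}
Let $f:S\to\R^n$ be $L$-Lipschitz. For a vertical segment $I=\{y_0\}\times[a,b]\subset S$ with $a<b$, put
\[
 v_f(I)=\frac{f(y_0,b)-f(y_0,a)}{b-a},\qquad A(f)=\sup_I|v_f(I)|\le L.
\]
The next lemma is a version of the stretching argument of \cite{BK,McM}.

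\begin{lemma}\label{lem:stretch}
Given $L\ge1$ and $\eps\in(0,1)$, there is $\kappa>0$ with the following property. Let $I$ be a vertical segment, and let $r>0$ be small enough in terms of $I,L,\eps$. If $f$ is $L$-Lipschitz and $|v_f(I)|^2\ge A(f)^2-\kappa$, then \eqref{eq:per} holds with $v=v_f(I)$ for some $p=(y_0,t_0)\in I$ such that $[t_0-2r/\eps,t_0+2r/\eps]\subset[0,1]$.
\end{lemma}

\begin{proof}
Let $Y$ be a maximal $\eps r/(4L)$-separated subset of $F\cap B(y_0,r/\eps)$, so that $\#Y\le J=J(n,L,\eps)$. For $y\in Y$ the segment $I_y=\{y\}\times[a,b]$ satisfies $|v_f(I_y)-v|\le2Lr/(\eps(b-a))$. Also $|\partial_tf(y,t)|\le A(f)$ for almost every $t$. Therefore, for small $r$,
\[
 \frac1{b-a}\int_a^b|\partial_tf(y,t)-v|^2\,dt\le A(f)^2-2v\cdot v_f(I_y)+|v|^2
 \le\kappa+\frac{4L^2r}{\eps(b-a)}\le2\kappa .
\]
Thus $\phi(t)=\sum_{y\in Y}|\partial_tf(y,t)-v|$ has mean at most $J\sqrt{2\kappa}$ on $[a,b]$. Assume also that $2r/\eps\le(b-a)/3$. By Fubini's theorem there is $t_0$ in the middle third of $[a,b]$ with
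\[
 \int_{|t-t_0|\le2r/\eps}\phi(t)\,dt\le\frac{12r}{\eps}J\sqrt{2\kappa}\le\frac{\eps r}2,
\]
where the last inequality fixes $\kappa$. If $(y',t)\in S\cap B(p,r/\eps)$, choose $y\in Y$ within $\eps r/(4L)$ of $y'$. Then $|f(y,t+r)-f(y,t)-rv|\le\eps r/2$, and replacing $y$ by $y'$ costs at most another $\eps r/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
For each integer $L\ge1$ take $\eps$ from Lemma~\ref{lem:periodic} and then $\kappa$ from Lemma~\ref{lem:stretch}. Let $I=\{y_0\}\times[a,b]$ range over the segments with $y_0$ in a countable dense subset of $F$ and $a,b$ rational. Let $\mathcal W_{L,I}$ be the set of $w\in\mathcal W$ such that $w\eta_0$ is $L$-balanced by some $f$ with $|v_f(I)|^2\ge A(f)^2-\kappa$. Every $w$ for which $w\eta_0$ can be balanced belongs to one of these countably many sets. By Baire's theorem it suffices to show that each of them is nowhere dense.

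Given $w\in\mathcal W$, let $\widetilde w$ equal $w_r$ on $(F\cap B(y_0,r/\eps))\times[0,1]$ and $w$ elsewhere. Then $\|\widetilde w-w\|_{L^1(\eta_0)}\le C(r/\eps)^{s-1}$, which tends to $0$ with $r$. Every density within $\eps r^s$ of $\widetilde w$ satisfies \eqref{eq:osc} for all $p\in I$. For small $r$, Lemmas~\ref{lem:periodic} and~\ref{lem:stretch} show that no such density lies in $\mathcal W_{L,I}$.
\end{proof}

\section{Dimension drop throughout a bi-Lipschitz class}\label{sec:counter}

\subsection{Construction of the set}
Take the measure $w\eta_0$ from Proposition~\ref{prop:bad}. After a homothety and a normalization we obtain an $s$-Ahlfors regular probability measure $\eta$ which no map balances. We again denote its support by $S$, and we may assume that $S\subset B(0,1/4)$.

For $j\ge1$ let $r_j=2^{-j}r_0$, where $r_0$ is small. Choose a maximal $r_j$-separated set $\{z_{j,i}\}_i$ in $S$, and partition $S$ into Borel sets $S_{j,i}$ by assigning each point to a nearest $z_{j,i}$. Put $\lambda_{j,i}=\eta(S_{j,i})^{1/s}$. Then
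\[
 \sum_i\lambda_{j,i}^s=1,\qquad cr_j\le\lambda_{j,i}\le C_3r_j .
\]
For a large constant $A$ independent of $j$ and $r_0$, we can successively choose points $x_{j,i}\in B(z_{j,i},Ar_j)$ at mutual distances at least $10C_3r_j$. Indeed, by regularity at most $CA^s$ earlier points lie in $B(z_{j,i},2Ar_j)$. They exclude a volume at most $CA^sr_j^n$, which is less than the volume of $B(z_{j,i},Ar_j)$ because $s<n$. If $r_0$ is small, the homotheties $\varphi_{j,i}(x)=x_{j,i}+\lambda_{j,i}x$ map $\mathbb B=B(0,1)$ into itself.

Let $j_k$ be the integer such that $2^{j_k-1}$ is the largest power of $2$ dividing $k$. Then
\begin{equation}\label{eq:ruler}
 \#\{m\le k:j_m=j\}\ge2^{-j}k-1,\qquad \sum_{m\le k}j_m\le2k.
\end{equation}
The balls of generation $k$ are the sets $\varphi_{j_1,i_1}\circ\dots\circ\varphi_{j_k,i_k}(\mathbb B)$. Let $E$ be the set of points which lie in a ball of every generation. Let $\mathcal E_k$ consist of the intersections $Q$ of $E$ with the balls of generation $k$. We write $\varphi_Q$ for the corresponding composed homothety and $\ell(Q)$ for its ratio. By the choice of the centers and \eqref{eq:ruler}, there is $b>0$ such that
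\begin{equation}\label{eq:Ecubes}
 \dist(Q,E\setminus Q)\ge8\ell(Q),\qquad e^{-bk}\le\ell(Q)\le2^{-k},\qquad Q\in\mathcal E_k.
\end{equation}
In particular $E$ is compact and totally disconnected. Let $\mu$ be the probability measure on $E$ with $\mu(Q)=\ell(Q)^s$ for all these $Q$.

\begin{lemma}\label{lem:Ereg}
The measure $\mu$ is $s$-Ahlfors regular.
\end{lemma}

\begin{proof}
Let $x\in E$ and $0<r<2$. Choose $Q\in\mathcal E_{k-1}$ and a child $Q'\ni x$ with $2\ell(Q')\le r<2\ell(Q)$, so that $E\cap B(x,r)\subset Q$. Put $j=j_k$ and $t=r/\ell(Q)\ge cr_j$. The measure $(\varphi_Q^{-1})_\#(\mu|_Q)/\mu(Q)$ is obtained from $\eta$ by moving mass a distance at most $Cr_j$. The regularity of $\eta$ therefore gives $\mu(B(x,r))\le Ct^s\mu(Q)=Cr^s$. It gives the reverse inequality as well when $t\ge C'r_j$ with $C'$ large. If $t<C'r_j$, then $\mu(B(x,r))\ge\mu(Q')\ge cr^s$.
\end{proof}

\subsection{A definite discrepancy}
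Fix an $L$-bi-Lipschitz embedding $f:E\to\R^n$, and extend it to an $L$-Lipschitz map of $\R^n$. Let $K=f(E)$, and let $\sigma$ be the probability measure on $E$ with $f_\#\sigma=\omega_K$. Constants may depend on $f$.

\begin{lemma}\label{lem:discrepancy}
There is $j\ge2$ such that, whenever $j_k=j$ and $Q\in\mathcal E_{k-1}$,
\[
 \sum_{Q'\in\mathcal E_k,\ Q'\subset Q}\sqrt{\sigma(Q')\mu(Q')}\le\Big(1-\frac1j\Big)\sqrt{\sigma(Q)\mu(Q)}.
\]
\end{lemma}

\begin{proof}
Suppose that for every $j\ge2$ the inequality fails for some $Q_j$. Then $\sigma(Q_j)>0$. Two probability vectors satisfy $\sum|p_i-q_i|\le2\bigl(2-2\sum\sqrt{p_iq_i}\bigr)^{1/2}$, so
\[
 \sum_{Q'}\Big|\frac{\sigma(Q')}{\sigma(Q_j)}-\frac{\mu(Q')}{\mu(Q_j)}\Big|\longrightarrow0,
\]
where $Q'$ runs over the children of $Q_j$. Hence the normalized restrictions of $\sigma$ and of $\mu$ to $Q_j$, transported by $\varphi_{Q_j}^{-1}$, both converge weakly to $\eta$. The sets $\varphi_{Q_j}^{-1}(Q_j)$ converge to $S$ in the Hausdorff distance.

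\smallskip\noindent\emph{Step 1: rescaling.}
Let $\tau_j(x)=\bigl(x-f(\varphi_{Q_j}(0))\bigr)/\ell(Q_j)$ and $K_j=\tau_j(f(Q_j))$. Along a subsequence, $\tau_j\circ f\circ\varphi_{Q_j}$ converges locally uniformly to a map $g$ which is $L$-bi-Lipschitz on $S$. Let $\omega_j$ and $\mu_j$ be the images under $\tau_j\circ f$ of the normalized restrictions of $\sigma$ and $\mu$ to $Q_j$. These are probability measures on $K_j\subset B(0,L)$, and both converge weakly to $\nu=g_\#\eta$. The $\mu_j$ are uniformly $s$-Ahlfors regular.

\smallskip\noindent\emph{Step 2: the exterior field.}
Let $\omega'_j$ be the restriction of $\omega_K$ to $K\setminus f(Q_j)$, and define
\[
 H_j=\frac{\ell(Q_j)^{n-2}}{\sigma(Q_j)}\,\bigl(V_K-U^{\omega_j'}\bigr)\circ\tau_j^{-1}.
\]
By Frostman's theorem, $H_j\ge0$ everywhere and $H_j=U^{\omega_j}$ holds $\mu_j$-almost everywhere. By \eqref{eq:Ecubes}, $H_j$ is harmonic in the open $8/L$-neighborhood of $K_j$. Moreover, by \eqref{eq:tails},
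\[
 \int H_j\,d\mu_j=\int U^{\mu_j}\,d\omega_j\le C.
\]
For $x\in K_j$ we have $\mu_j(B(x,4/L))\ge c$, so Harnack's inequality gives $H_j\le C$ on $B(x,4/L)$. Then $|\nabla H_j|\le C$ on $B(x,2/L)$. Thus the functions $H_j|_{K_j}$ are uniformly bounded and uniformly Lipschitz. They have Lipschitz extensions to $\R^n$ which, along a subsequence, converge locally uniformly to a Lipschitz function $H$.

\smallskip\noindent\emph{Step 3: passage to the limit.}
For continuous $\phi\ge0$ we have $\int\phi H_j\,d\mu_j=\int U^{\phi\mu_j}\,d\omega_j$. Since $U^{\phi\mu_j}\to U^{\phi\nu}$ locally uniformly,
\[
 \int\phi H\,d\nu=\int U^{\phi\nu}\,d\nu=\int\phi\,U^\nu\,d\nu .
\]
By continuity, $U^\nu=H$ on $g(S)$. So $g$ balances $\eta$, a contradiction.
\end{proof}

\subsection{The dimension estimate}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{lem:Ereg}, $E$ is $s$-Ahlfors regular. Let $f$ and $\sigma$ be as above. By the Cauchy--Schwarz inequality, the sums $\sum_{Q\in\mathcal E_k}\sqrt{\sigma(Q)\mu(Q)}$ do not increase with $k$. By Lemma~\ref{lem:discrepancy} they decrease by the factor $1-1/j$ whenever $j_k=j$. In view of \eqref{eq:ruler}, there is $a>0$ such that
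\[
 \sum_{Q\in\mathcal E_k}\sqrt{\sigma(Q)\mu(Q)}\le Ce^{-2ak}.
\]
Call $Q\in\mathcal E_k$ heavy if $\sigma(Q)>e^{2ak}\mu(Q)$. The other sets in $\mathcal E_k$ satisfy $\sigma(Q)\le e^{ak}\sqrt{\sigma(Q)\mu(Q)}$, so their total $\sigma$-measure is at most $Ce^{-ak}$. By the Borel--Cantelli lemma, $\sigma$ is carried by the set $E'$ of points which lie in heavy sets for all large $k$. With $\gamma=\min(a/b,s/2)$, \eqref{eq:Ecubes} gives
\[
 \sum_{Q\in\mathcal E_k\text{ heavy}}\ell(Q)^{s-\gamma}\le e^{\gamma bk}\sum_{Q\in\mathcal E_k\text{ heavy}}\mu(Q)\le e^{-ak}.
\]
Hence $\mathcal H^{s-\gamma}(E')=0$. Since $\omega_K$ is carried by $f(E')$, we get $\dim_{\mathcal H}\omega_K\le s-\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
In (a), the case $s<n-1$ follows from Theorem~\ref{thm:general}. For $s\ge n-1$ we use the Main Theorem of \cite{Azz}. It gives dimension drop for a domain with $s$-Ahlfors regular boundary $K$, provided there is $b_0>0$ such that
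\[
 \sup_{y\in K\cap B(x,r)}\dist(y,\Pi)+\sup_{y\in \Pi\cap B(x,r)}\dist(y,K)\ge b_0r
\]
for all $x\in K$, $0<r<\diam K$ and hyperplanes $\Pi$. If this failed for a small $b_0$, then $K$ would contain a chain with steps at most $3b_0r$ and endpoints at distance at least $r$. So the condition holds for uniformly disconnected sets. Since uniform disconnectedness and regularity are bi-Lipschitz invariant, (a) follows.

In (b), the positive assertion is Theorem~\ref{thm:plane}. For $s\ge n-1$, a strongly separated self-similar set of dimension $s$ has no such image, by (a). The remaining case, $n\ge3$ and $s<n-1$, is Theorem~\ref{thm:counter}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Azz} J. Azzam, \emph{Dimension drop for harmonic measure on Ahlfors regular boundaries}, Potential Anal. 53 (2020); arXiv:1811.03769.

\bibitem{Bat} A. Batakis, \emph{Harmonic measure of some Cantor type sets}, Ann. Acad. Sci. Fenn. Math. 21 (1996), 255--270.

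\bibitem{Bou} J. Bourgain, \emph{On the Hausdorff dimension of harmonic measure in higher dimension}, Invent. Math. 87 (1987), 477--483.

\bibitem{BK} D. Burago and B. Kleiner, \emph{Separated nets in Euclidean space and Jacobians of biLipschitz maps}, Geom. Funct. Anal. 8 (1998), 273--282.

\bibitem{CJT} Y. Cai, C. Jeznach and X. Tolsa, \emph{Failure of dimension drop for harmonic measure on Ahlfors regular boundaries of dimension close to $1$}, arXiv:2610.15759.

\bibitem{CJTflat} Y. Cai, C. Jeznach and X. Tolsa, \emph{Failure of dimension drop for harmonic measure on Ahlfors regular flat boundaries}, arXiv:2610.15805.

\bibitem{CT} Y. Cai and X. Tolsa, \emph{Dimension drop for harmonic measure on Ahlfors regular boundaries}, arXiv:2604.21047.

\bibitem{Car} L. Carleson, \emph{On the support of harmonic measure for sets of Cantor type}, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 113--123.

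\bibitem{DJJ} G. David, C. Jeznach and A. Julia, \emph{Cantor sets with absolutely continuous harmonic measure}, arXiv:2303.02055.

\bibitem{DKK} M. Dymond, V. Kalu\v{z}a and E. Kopeck\'a, \emph{Mapping $n$ grid points onto a square forces an arbitrarily large Lipschitz constant}, arXiv:1704.01940.

\bibitem{FM} K. J. Falconer and D. T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika 39 (1992), 223--233.

\bibitem{JW} P. W. Jones and T. H. Wolff, \emph{Hausdorff dimension of harmonic measures in the plane}, Acta Math. 161 (1988), 131--144.

\bibitem{Lan} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{Mac} P. MacManus, \emph{Catching sets with quasicircles}, Rev. Mat. Iberoamericana 15 (1999), 267--277.

\bibitem{McM} C. T. McMullen, \emph{Lipschitz maps and nets in Euclidean space}, Geom. Funct. Anal. 8 (1998), 304--314.

\bibitem{Mil} S. C. Milne, \emph{Peano curves and smoothness of functions}, Adv. Math. 35 (1980), 129--157.

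\bibitem{Pat} A. Pathak, \emph{On the dimension drop for harmonic measure on uniformly non-flat Ahlfors--David regular boundaries}, arXiv:2601.16167.

\bibitem{Tol} X. Tolsa, \emph{The dimension of harmonic measure on some AD-regular flat sets of fractional dimension}, Int. Math. Res. Not. IMRN (2024).

\bibitem{Tot} V. Totik, \emph{Weighted Approximation with Varying Weight}, Lecture Notes in Math. 1569, Springer, 1994.

\bibitem{Vel} V. Vellis, \emph{Uniformization of Cantor sets with bounded geometry}, arXiv:1609.08763.

\bibitem{Vie} R. Viera, \emph{Densities non-realizable as the Jacobian of a 2-dimensional bi-Lipschitz map are generic}, arXiv:1603.07310.

\end{thebibliography}

\end{document}
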